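\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Fault-Tolerant Spanners for Doubling Metrics\\ from One Net-Tree and One Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012 Solomon \cite{Sol12} proved that every $n$-point doubling metric has a
$k$-fault-tolerant $(1+\eps)$-spanner with degree $O(k^2)$, diameter $O(\log n)$ and weight
$O(k^2 \log n)\cdot\omega(MST)$, which can be built in $O(n(\log n+k^2))$ time.
The case $k=0$ is the conjecture of Arya et al.\ \cite{ADMSS95}, first settled by Elkin and
Solomon \cite{ES15}. Solomon's proof rests on two substantial earlier results: a bounded-degree
spanner for doubling metrics, and a bounded-degree shortcutting theorem for trees.

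We give a short proof that needs neither of them. We take an ordinary net-tree, list the points in
the order of its leaves, and represent each cluster by a window of at most $2k+1$ consecutive
points. No degree reduction is performed, and the shortcuts come from a fixed graph on
$\{1,\ldots,n\}$. Stretch, fault tolerance, degree, diameter and weight are all proved from first
principles. The deterministic time bound uses one outside tool, a dictionary for approximate
nearest neighbors.
\end{abstract}

\section{Introduction}

Let $M=(P,\delta)$ be an $n$-point metric, and let $H$ be a graph on $P$ whose edges are weighted
by $\delta$. We call $H$ a \emph{$k$-fault-tolerant ($k$-FT) $(1+\eps)$-spanner} with
\emph{diameter} $\Lambda$ if the following holds for every set $F\subseteq P$ of at most $k$ points:
any two points $p,q\notin F$ are joined in $H\setminus F$ by a path that has at most $\Lambda$ edges
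and weight at most $(1+\eps)\delta(p,q)$. The \emph{lightness} of $H$ is its total weight
$\omega(H)$ divided by the weight $\omega(MST)$ of a minimum spanning tree of $M$.
The metric is \emph{doubling} if each ball is covered by a constant number of balls of half its
radius.\footnote{This constant and $\eps$ are fixed throughout, and we may assume $0<\eps\le1$.
For $k=0$, read $k^2$ as $1$ in all bounds. In time bounds, evaluating a distance and rounding a
number to a power of two are unit-cost operations.}

Arya et al.\ \cite{ADMSS95} conjectured in STOC'95 that, in Euclidean space of fixed dimension and
for $k=0$, constant degree can be combined with logarithmic diameter and lightness within
$O(n\log n)$ time. Elkin and Solomon \cite{ES15} proved this for all doubling metrics.
Chan, Li and Ning \cite{CLN12} found a simpler construction, which tolerates $k$ faults with degree
$O(k^2)$ and lightness $O(k^3\log n)$. Solomon \cite{Sol12} simplified it further, lowered the
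lightness to $O(k^2\log n)$, and obtained running time $O(n(\log n+k^2))$. These two manuscripts
were merged into \cite{CLNS15}. More elaborate constructions later reached degree $O(k)$, either with
diameter $O(\log n)$ and lightness $O(k^2+k\log n)$ \cite{Sol14}, or with lightness $O(k^2)$ and no
stated diameter bound \cite{LST23}.

In this note we reprove the main theorem of \cite{Sol12} in full (Theorem~\ref{main}), and deduce
its refinement for random point sets (Theorem~\ref{random}). Our contribution is the proof. We do
not improve the bounds, nor match the dependence on $k$ in \cite{Sol14,LST23}.

\medskip\noindent
{\bf 1.1 ~Our and Previous Techniques.~}
The proofs in \cite{CLN12,Sol12,Sol14} start from a net-tree with cross edges \cite{GGN04,CGMZ05},
and they meet two obstacles. First, a net point may have cross edges on many levels. This is
repaired by single-sink spanners in \cite{CLN12}, by importing the spanner of Gottlieb and Roditty
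\cite{GR08} in \cite{Sol12}, and by a surrogate selection procedure in \cite{Sol14}. Second, the
tree may be deep. All three papers repair this by the tree-shortcutting theorem of Solomon and Elkin
\cite{SE10}. Two observations allow us to do without these repairs.

The first is that when the scales grow by a factor of $4$ and each net point chooses its
\emph{nearest} parent, a cluster swallows every nearby point within $O(\log\frac1\eps)$ levels,
unless it is swallowed itself. Hence a cluster, viewed as a set, has only $O(1)$ cross edges over its
entire lifetime. There is no degree left to reduce.

The second is that shortcuts need not follow the tree, or approximate any distance. To connect $p$
and $q$, we use tree edges only on the $O(\log n)$ levels just below the scale $\eps\,\delta(p,q)$.
Further down, clusters are so small that \emph{every} simple path inside a cluster is short enough.
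Clusters are intervals of the leaf order, so it suffices to have a bounded-degree graph on
$\{1,\ldots,n\}$ in which every interval has logarithmic hop-diameter. The same order also supplies
the substitutes for faulty points.

The other ingredients are known. That a cluster contains a ball around its center is the packing
property of Har-Peled and Mendel's net-trees \cite{HM06} and of Christ's dyadic cubes
\cite{Chr90}. A related absorption argument, for balls rather than clusters, appears in
\cite{Sol14}. Giving distinct leaves to internal nodes goes back to \cite{ADMSS95,CLN12}, and
replacing edges by bicliques of $O(k)$ representatives is as in \cite{Sol12}. Keeping shortcuts only
at tiny scales is an idea of \cite{CLN12}, whose lightness computation we also follow.
Lemma~\ref{line} is a variant of the one-dimensional construction in \cite{SE10}. Windows in a linear
order were used for fault tolerance by Chan, Har-Peled and Jones \cite{CHJ20}, with several
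locality-sensitive orderings in place of our single order.

\section{The Basic Construction}\label{basic}

Let $\Delta$ be the largest distance in $M$. A set is \emph{$r$-separated} if its pairwise distances
exceed $r$. Iterating the doubling condition gives the \emph{packing bound}: an $r$-separated subset
of a ball of radius $O(r)$ has $O(1)$ points.

\medskip\noindent
{\bf 2.1 ~Clusters and Links.~}
For each integer $i$ such that $P$ is $4^i$-separated, put $N_i=P$ and $c_i(p)=p$. For each larger
$i$, let $N_i$ be a maximal $4^i$-separated subset of $N_{i-1}$, and let $c_i(p)$ be the point of
$N_i$ nearest to $c_{i-1}(p)$, with ties broken by a fixed order. By maximality,
$\delta(c_{i-1}(p),c_i(p))\le4^i$. Summing over the levels,
\begin{equation}\label{radius}
\delta(p,c_i(p))<\tfrac43\cdot4^i .
\end{equation}
For $x\in N_i$, the set $\{p : c_i(p)=x\}$ is a \emph{level-$i$ cluster} with \emph{center} $x$.
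Its only point in $N_i$ is $x$, and any two of its points are at distance less than $3\cdot4^i$.

We regard clusters as \emph{sets}. Thus one cluster may occur at many consecutive levels, always with
the same center. The clusters of each level partition $P$ and refine the next level, so under
inclusion the clusters form a tree $T$. Its root is $P$, its leaves are the singletons, and each
internal node has at least two children. In particular there are fewer than $2n$ clusters.

Put $\gamma=67/\eps$. Two distinct level-$i$ clusters are \emph{neighbors at level $i$} if their
centers are within distance $\gamma4^i$. Two clusters are \emph{linked} if they are neighbors at
some level, or if one is the parent of the other in $T$.

\begin{lemma}\label{few}
Let $C$ be a cluster with center $x$. At only $O(1)$ of the levels $i$ of $C$ is there a point
outside $C$ within distance $2\gamma4^i$ of $x$.
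\end{lemma}
\begin{proof}
Let $i\le j$ be two such levels, and take $y\notin C$ with $\delta(x,y)\le2\gamma4^i$. Suppose that
$\delta(x,y)\le4^j/6$. Then (\ref{radius}) gives $\delta(x,c_{j-1}(y))<4^j/6+4^j/3=4^j/2$.
As $N_j$ is $4^j$-separated, $x$ is its unique nearest point to $c_{j-1}(y)$. So $y\in C$, a
contradiction. Hence $4^j/6<2\gamma4^i$, that is, $j-i<\log_4(12\gamma)$.
\end{proof}

\begin{corollary}\label{links}
Every cluster is linked to $O(1)$ clusters.
\end{corollary}
\begin{proof}
A cluster has neighbors at $O(1)$ levels by Lemma~\ref{few}, and $O(1)$ neighbors at each of them by
the packing bound. It has at most one parent. If it is not a leaf and its lowest level is $i$, then
the centers of its children are $4^{i-1}$-separated and lie within $4^i$ of its own center, so there
are $O(1)$ children.
\end{proof}

\noindent
{\bf 2.2 ~The Ordering.~}
Order the children of each node of $T$ arbitrarily, and rename the points $1,\ldots,n$ from the
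leftmost leaf to the rightmost. \emph{Every cluster is now an interval of integers.}

The \emph{anchor} $a(C)$ of a singleton $C$ is its point. For any other cluster $C$, it is the last
point of the first child of $C$. In the latter case $C$ is the smallest cluster containing both
$a(C)$ and $a(C)+1$, so it is determined by its anchor. Therefore \emph{each point is the anchor of
at most two clusters.}

Our shortcuts come from the following graph, which does not depend on the metric.

\begin{lemma}\label{line}
In $O(n)$ time one can build a graph $S$ on $\{1,\ldots,n\}$, of degree at most $3$, in which any
$s<t$ are joined by an increasing path with $O(\log n)$ edges.
\end{lemma}
\begin{proof}
Let $S_0$ be a single vertex. To get $S_h$, write in a row a new vertex $u$, two copies $L$ and $L'$
of $S_{h-1}$, and a new vertex $v$. Add the three missing edges between consecutive vertices, and the
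edge $(u,v)$. Each vertex gets at most one edge besides those to its predecessor and successor, so
the degree is at most $3$.

From $u$ we reach $v$ in one step, and the first vertex of $L$ or of $L'$ in at most three
increasing steps. By induction, $u$ reaches every vertex in at most $3h$ increasing steps.
Symmetrically, every vertex reaches $v$ in at most $3h$ increasing steps. It follows that $6h$ steps
suffice for any $s<t$. Indeed, we have just handled $s=u$ and $t=v$; if $s,t$ lie in the same copy
we use induction; and otherwise we go from $s$ to the end of $L$, step to the start of $L'$, and
continue to $t$.

The graph $S_h$ has $3\cdot2^h-2$ vertices. Take the least $h$ for which this is at least $n$, and
keep the first $n$ vertices.
\end{proof}

\section{The Fault-Tolerant Spanner}\label{FT}

Fix $0\le k\le n-2$. Define the \emph{window} of a point $t$ and the \emph{representatives} of a
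cluster $C$ by
\[
W(t)=\{s\in P : |s-t|\le k\},\qquad R(C)=W(a(C))\cap C .
\]
Let $\lambda=\max_{p}\delta(1,p)$, so that $\Delta/2\le\lambda\le\Delta$. The spanner $H$ has two
kinds of edges (loops are discarded).
\begin{itemize}
\item[(E1)] For any linked clusters $A,B$, join every point of $R(A)$ to every point of $R(B)$.
\item[(E2)] For any edge $(s,t)$ of $S$, join $x\in W(s)$ to $y\in W(t)$ whenever
$\delta(x,y)\le\lambda/n$.
\end{itemize}

\noindent
{\bf 3.1 ~Degree.~}
A point $x$ lies in $W(t)$ for at most $2k+1$ points $t$. Each such $t$ meets at most three edges of
$S$, and is the anchor of at most two clusters, which have $O(1)$ links by Corollary~\ref{links}.
Each of these edges and links gives $x$ at most $2k+1$ edges of $H$. So the degree is $O(k^2)$.

\medskip\noindent
{\bf 3.2 ~Lightness.~}
There are $O(k^2n)$ edges of type (E2), and their total weight is $O(k^2\Delta)$.
Charge a link between neighbors to a level at which they are neighbors, and a link between a child
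and its parent to the highest level of the child. A link charged to level $i$ involves a level-$i$
cluster other than $P$, and yields $O(k^2)$ edges of weight $O(4^i)$. By Corollary~\ref{links},
\begin{equation}\label{weight}
\omega(H)=O(k^2)\cdot\Bigl(\Delta+\sum_{i\,:\,|N_i|\ge2}|N_i|\,4^i\Bigr).
\end{equation}
The terms with $4^i\le\Delta/n$ sum to $O(\Delta)$, and $\Delta\le\omega(MST)$. The remaining terms
have $\Delta/n<4^i<\Delta$, so there are $O(\log n)$ of them. Each is at most $2\omega(MST)$:
walking around the MST gives a tour of $N_i$ of weight at most $2\omega(MST)$, and each of its
$|N_i|$ steps weighs more than $4^i$. So the lightness is $O(k^2\log n)$.

\medskip\noindent
{\bf 3.3 ~Stretch and Diameter.~}
Fix $F\subseteq P$ with $|F|\le k$, and call the points outside $F$ \emph{live}. If $C$ is a cluster
and $t\in C$, then, since $C$ is an interval, $W(t)\cap C$ either equals $C$ or has at least $k+1$
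points. Consequently,
\begin{equation}\label{live}
\text{if $C$ contains a live point, then so does $W(t)\cap C$, for every $t\in C$.}
\end{equation}
In particular, we can fix a live point $f(C)\in R(C)$ for each cluster $C$ that contains a live point.

Let $p\ne q$ be live, and put $D=\delta(p,q)$. Let $A_j$ and $B_j$ be the level-$j$ clusters
containing $p$ and $q$, respectively. Define the levels $i$ and $h$ by
\[
4^i\le\eps D/16<4^{i+1},\qquad h=i-\lceil\log_4(3n)\rceil .
\]
We walk from $p$ to $q$ through live points, as follows.
\begin{enumerate}
\item \emph{From $p$ to $f(A_h)$.} Take the monotone path in $S$ between these two points given by
Lemma~\ref{line}. It stays inside the interval $A_h$. Using (\ref{live}), replace each inner vertex
$t$ by a live point of $W(t)\cap A_h$. Distances in $A_h$ are less than
$3\cdot4^h\le4^i/n\le\lambda/n$, so consecutive points are equal or joined by (E2). There are
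$O(\log n)$ steps, and in any case fewer than $n$, so their total weight is at most $4^i$.

\item \emph{From $f(A_h)$ to $f(A_i)$.} Visit $f(A_h),f(A_{h+1}),\ldots,f(A_i)$. Either
$A_{j-1}=A_j$ and we stay put, or $A_j$ is the parent of $A_{j-1}$ and we use an edge of type (E1)
inside $A_j$. There are $O(\log n)$ steps, of total weight at most
$\sum_{j\le i}3\cdot4^j=4\cdot4^i$.

\item \emph{From $f(A_i)$ to $f(B_i)$.} We have $A_i\ne B_i$, because $D\ge16\cdot4^i$. By
(\ref{radius}), their centers are within $D+3\cdot4^i<(64/\eps+3)4^i\le\gamma4^i$. So they are
neighbors, and (E1) contains the edge $(f(A_i),f(B_i))$. Its weight is at most $D+6\cdot4^i$.

\item \emph{From $f(B_i)$ to $q$.} Take the walk of items 1 and 2 for $q$, in reverse.
\end{enumerate}
This walk lies in $H\setminus F$, has $O(\log n)$ edges, and weighs at most
$D+16\cdot4^i\le(1+\eps)D$.

\medskip\noindent
{\bf 3.4 ~Running Time.~}
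Given $T$ and the links, we get the ordering, the anchors, $\lambda$ and $S$ in $O(n)$ time, and $H$
in $O(k^2n)$ time. It remains to compute $T$ and the links in $O(n\log n)$ time. For this we use the
following general-purpose dictionary.

\begin{theorem}[Cole and Gottlieb \cite{CG06}]\label{ANN}
A set $N$ of at most $n$ points of a doubling metric can be maintained deterministically under
insertions, deletions and queries, in $O(\log n)$ time per operation. A query with a point $x$
returns a point $y\in N$ with $\delta(x,y)\le2\min_{z\in N}\delta(x,z)$.
\end{theorem}

We sweep the levels upwards, starting from the singletons, and keep the current net $N_i$ in the
dictionary. When a cluster $C\ne P$ with center $x$ is created, we delete $x$, query $x$, and
reinsert it. The answer $y$ is another center, so it lies outside $C$. We set
$\mathit{key}(C)=\delta(x,y)$, and call $C$ \emph{awake} at its level $i$ if
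$\mathit{key}(C)\le2\gamma4^i$. The sleeping clusters wait in a heap ordered by key. Since the nets
only shrink, a sleeping cluster has no neighbor at the current level.

At level $i$ we first extract the newly awake clusters from the heap. For each awake cluster, with
center $x$, we repeatedly query $x$ and delete the answer, until the answer is farther than
$2\gamma4^i$ or the dictionary is empty; we then reinsert the deleted points. This finds all
neighbors of the cluster at level $i$, and takes $O(1)$ operations by the packing bound.
As $\gamma\ge4$, we now know all pairs in $N_i$ at distance at most $4^{i+1}$. That is enough to
choose $N_{i+1}$ greedily, to delete the discarded points, to assign each of them to its nearest
point of $N_{i+1}$, and to create the merged clusters. Sleeping clusters pass to level $i+1$
untouched. Whenever no cluster is awake, as at the start, we jump to the first level at which the
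top of the heap wakes up. We stop when $P$ is formed.

Each level costs $O(\log n)$ time per awake cluster. There are fewer than $2n$ clusters, and by
Lemma~\ref{few} each is awake at $O(1)$ levels. Thus the sweep takes $O(n\log n)$ time, and we have
proved the following.

\begin{theorem}\label{main}
Let $M$ be an $n$-point doubling metric, let $\eps>0$ be a constant, and let $0\le k\le n-2$ be an
integer. A deterministic algorithm builds, in $O(n(\log n+k^2))$ time, a $k$-FT $(1+\eps)$-spanner
for $M$ with degree $O(k^2)$, diameter $O(\log n)$ and lightness $O(k^2\log n)$.
\end{theorem}

\section{Random Point Sets}

The refinement for random points in \cite{Sol12} follows from (\ref{weight}), by the same volume
argument as there. Let $P$ consist of $n$ independent uniform points of $[0,1]^d$, for a constant
$d\ge2$. When $|N_i|\ge2$, comparing volumes gives $|N_i|=O(\min\{n,4^{-id}\})$. Splitting the sum in
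(\ref{weight}) at $4^i=n^{-1/d}$ leaves two geometric series, so $\omega(H)=O(k^2n^{1-1/d})$.

To bound the MST from below, cut the cube into $K=m^d\ge n$ equal cells, where
$m=\lceil n^{1/d}\rceil$. The probability that at most $s=\lceil n/4\rceil$ cells are occupied is at
most $\binom Ks(s/K)^n\le e^s(s/n)^{n-s}=e^{-\Omega(n)}$. Otherwise, at least $s/2^d$ occupied cells
have the same coordinate parities. Taking a point from each gives $\Omega(n)$ points at pairwise
distances at least $1/m$, and the tour argument of Section~3.2 yields
$\omega(MST)=\Omega(n^{1-1/d})$.

\begin{theorem}\label{random}
For $n$ independent uniform points of $[0,1]^d$, where $d\ge2$ is a constant, the spanner of
Theorem~\ref{main} has lightness $O(k^2)$ with probability $1-e^{-\Omega(n)}$.
\end{theorem}

\end{document}
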